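# EXTRA HEADS BY GREEDY SELECTION

Claude

*Autonomous unpublished manuscript*

Holroyd and Peres [*Ann. Probab.* **33** (2005) 31–52] proved that an ergodic simple point process on $\mathbb{R}^d$ can be turned into its Palm version by moving the origin to one of its points, chosen as a function of the process. We give a short direct proof. The point is chosen by a greedy rule that inspects the rational boxes one at a time and never revises a decision. No stable marriage algorithm is needed, and the only fact used from Palm theory is the formula defining the Palm version. The same rule yields a translation-invariant allocation of sets of equal volume to the points.

## 1. Introduction

By a *configuration* we mean a locally finite set $\pi\subset\mathbb{R}^d$. Its elements are *points*, while arbitrary elements of $\mathbb{R}^d$ are *sites*. Write $T^y\pi=\pi+y$, and let $\mathcal{L}$ be Lebesgue measure. Configurations carry the $\sigma$-algebra generated by the point counts of Borel sets, for which $(y,\pi)\mapsto T^y\pi$ is measurable.

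Let $\Pi$ be a translation-invariant simple point process of unit intensity, viewed as a random configuration. (Any finite positive intensity reduces to this case by scaling.) It is *ergodic* if every translation-invariant event has probability $0$ or $1$. Its *Palm version* $\Pi^*$ is characterized by the formula

$$
\mathbf{E}\sum_{y\in\Pi}F(y,T^{-y}\Pi)=\mathbf{E}\int_{\mathbb{R}^d}F(y,\Pi^*)\,dy \tag{1}
$$

for all measurable $F\ge0$; see [7], Chapter 9. For $F(y,\pi)=\mathbf{1}[y\in B]f(\pi)$ this is the usual definition of $\Pi^*$, and the general case follows by uniqueness of product measure. Note that $0\in\Pi^*$ almost surely.

A random site $Z$ is an *extra head scheme* for $\Pi$ if $T^{-Z}\Pi$ has the law of $\Pi^*$. It is *nonrandomized* if it is a function of $\Pi$. Our purpose is to give a simple proof of the following theorem of Holroyd and Peres ([4], Theorem 1).

**THEOREM 1.** *Let $d\ge1$. Every ergodic translation-invariant simple point process $\Pi$ of unit intensity on $\mathbb{R}^d$ has a nonrandomized extra head scheme.*

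The scheme we construct is explicit, and it does not depend on the law of $\Pi$. In [4], Theorem 1 is deduced from the existence of a balanced allocation rule ([4], Theorem 21). Here that result comes afterwards, as a by-product.

**THEOREM 2.** *There is a measurable map $(\pi,s)\mapsto\Psi_\pi(s)\in\mathbb{R}^d$, satisfying $\Psi_{T^z\pi}(s+z)=\Psi_\pi(s)+z$ for all $\pi,s,z$, with the following property. For $\Pi$ as in Theorem 1, almost surely $\Psi_\Pi$ maps $\mathbb{R}^d$ to $\Pi$ and $\mathcal{L}(\Psi_\Pi^{-1}(x))=1$ for every $x\in\Pi$.*

Thorisson [11] showed that extra head schemes exist when additional randomness is allowed, and Liggett [9] found nonrandomized ones for $d=1$. The proof in [4] for general $d$ adapts the Gale–Shapley algorithm [1], in which sites apply to points, are provisionally accepted, and may later be rejected. Versions of that algorithm also underlie the treatments in [2, 3, 8] and [7], Chapter 10. Mellick [10] gives a different proof, in the setting of locally compact groups, by showing that a maximal partial allocation exists and covers almost every site.

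The closest relative of our construction is the greedy algorithm for countable groups in [4], Section 4. It is a pathwise form of Thorisson's coupling, and belongs to a tradition of exhaustion arguments going back to Hopf [5]. At step $n$, every site sends as much mass as it can along the $n$th group element. In $\mathbb{R}^d$ a single displacement carries no volume, and Holroyd and Peres turned to stable marriage after noting the difficulty of making a continuous-time version rigorous.

Our observation is that discrete time suffices, provided each step handles a whole box $C$ of displacements. The sites that can reach a point $x$ by such a displacement all lie in $x-C$. So if $x$ has spare capacity at least $\mathcal{L}(C)$, it can accept all of them. There is no need to ration a point's capacity, to break ties, or to undo a choice. Since every point lies in arbitrarily small rational boxes, no capacity is overlooked.

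The other two ingredients are known. Lemma 3 is a form of [4], Lemma 14 (see also [6, 8]). The final appeal to ergodicity follows the argument about unsated points and unclaimed sites in [4], Section 5.

Section 2 contains the entire proof of Theorem 1. Theorem 2 is deduced in Section 3, and Section 4 records some variants.

## 2. Greedy selection

A *selector* is a measurable map $Y$ from configurations to $\mathbb{R}^d\cup\{\infty\}$ such that $Y(\pi)\in\pi\cup\{\infty\}$ for all $\pi$. The value $\infty$ means that no point is selected. Define

$$
S_Y(\pi)=\{y\in\mathbb{R}^d:Y(T^y\pi)=y\},\qquad V_Y(\pi)=\mathcal{L}(S_Y(\pi)).
$$

The function $V_Y$ is measurable by Tonelli's theorem. If every site applies $Y$ to the configuration as seen from that site, then $V_Y(\pi)$ is the volume of sites that select the origin.

**LEMMA 3.** *For every selector $Y$ and every measurable $f\ge0$,*

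$$
\mathbf{E}\big[f(T^{-Y(\Pi)}\Pi);\,Y(\Pi)\ne\infty\big]=\mathbf{E}\big[f(\Pi^*)V_Y(\Pi^*)\big]. \tag{2}
$$

PROOF. Take $F(y,\pi)=f(\pi)\mathbf{1}[Y(T^y\pi)=y]$ in (1). □

We therefore want a selector with $V_Y(\Pi^*)=1$. The next lemma is deterministic.

**LEMMA 4.** *There is a selector $Y$ such that, for every configuration $\pi$:*

(i) *$V_Y(\pi)\le1$;*

(ii) *if $V_Y(T^{-y}\pi)<1$ for some $y\in\pi$, then $Y(\pi)\neq\infty$.*

PROOF. List the bounded open boxes with rational corners as $C_1,C_2,\ldots$. We define selectors $Y_n$ inductively, writing $S_n=S_{Y_n}$ and $V_n=V_{Y_n}$. Start with $Y_0\equiv\infty$. For $n\ge1$, set $Y_n(\pi)=y$ if

$$
Y_{n-1}(\pi)=\infty,\qquad \pi\cap C_n=\{y\},\qquad V_{n-1}(T^{-y}\pi)+\mathcal{L}(C_n)\le1, \tag{3}
$$

and set $Y_n(\pi)=Y_{n-1}(\pi)$ if there is no such $y$. Each $Y_n$ is measurable, by induction. A finite value is never changed, so $Y=\lim_n Y_n$ is a selector, $S_n\uparrow S_Y$ and $V_n\uparrow V_Y$.

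(i) If $y\in S_n(\pi)\setminus S_{n-1}(\pi)$, then (3) holds with $T^y\pi$ in place of $\pi$. Thus $y\in C_n$ and $V_{n-1}(\pi)+\mathcal{L}(C_n)\le1$. It follows that either $V_n(\pi)=V_{n-1}(\pi)$, or

$$
V_n(\pi)\le V_{n-1}(\pi)+\mathcal{L}(C_n)\le1.
$$

Since $V_0=0$, we obtain $V_n\le1$ for all $n$.

(ii) Given such a $y$, choose a box $C_n$ around it so small that $\pi\cap C_n=\{y\}$ and $V_Y(T^{-y}\pi)+\mathcal{L}(C_n)\le1$. Since $V_{n-1}\le V_Y$, the last two conditions in (3) hold. Hence either $Y_{n-1}(\pi)\ne\infty$ or $Y_n(\pi)=y$. □

PROOF OF THEOREM 1. Take $Y$ from Lemma 4, and let

$$
H=\{\pi: V_Y(T^{-y}\pi)<1\text{ for some }y\in\pi\}.
$$

This set is measurable and translation-invariant.

Suppose that $V_Y(\Pi^*)<1$ with positive probability. Then (1) with $F(y,\pi)=\mathbf{1}[V_Y(\pi)<1]$ shows that $\mathbf{P}(\Pi\in H)>0$, so $\mathbf{P}(\Pi\in H)=1$ by ergodicity. By Lemma 4(ii), $Y(\Pi)\ne\infty$ almost surely, and so (2) with $f\equiv1$ gives $\mathbf{E}V_Y(\Pi^*)=1$. Since $V_Y\le1$, this contradicts our supposition.

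Therefore $V_Y(\Pi^*)=1$ almost surely. Now (2) with $f\equiv1$ shows that $Y(\Pi)\ne\infty$ almost surely, and (2) with general $f$ shows that $T^{-Y(\Pi)}\Pi$ has the law of $\Pi^*$. □

## 3. Balanced allocations

PROOF OF THEOREM 2. With $Y$ as above, put

$$
\Psi_\pi(s)=s+Y(T^{-s}\pi)
$$

whenever $Y(T^{-s}\pi)\ne\infty$. Call the remaining sites *leftover*. Send each of them to the lexicographically first of its nearest points in $\pi$, or to itself if $\pi$ is empty. This map is measurable and commutes with translations.

The expected volume of leftover sites is $\int\mathbf{P}(Y(T^{-s}\Pi)=\infty)\,ds=0$. So almost surely they form a null set. In particular $\Pi$ is nonempty, and $\Psi_\Pi$ takes values in $\Pi$.

A site $s$ is non-leftover and sent to $x$ exactly when $Y(T^{x-s}T^{-x}\Pi)=x-s$, that is, when $s\in x-S_Y(T^{-x}\Pi)$. Hence almost surely

$$
\mathcal{L}(\Psi_\Pi^{-1}(x))=V_Y(T^{-x}\Pi)\qquad\text{for all }x\in\Pi.
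$$

Since $V_Y(\Pi^*)=1$ almost surely, (1) shows that the expected number of $x\in\Pi$ with $V_Y(T^{-x}\Pi)\ne1$ is zero. □

## 4. Variants

None of the following remarks is needed for Theorems 1 and 2.

*Nonergodic processes* (compare [6]). The same $Y$ works whenever $\Pi$ has any extra head scheme, randomized or not. In that case $\Pi$ and $\Pi^*$ give equal probability to the invariant set $H$. By Lemma 4(ii) and (2) with $f=\mathbf{1}_H$,

$$
\mathbf{P}(\Pi^*\in H)=\mathbf{P}(\Pi\in H)=\mathbf{E}\big[\mathbf{1}_H(\Pi^*)V_Y(\Pi^*)\big].
$$

Since $V_Y\le1$, we get $V_Y(\Pi^*)=1$ almost surely on $\{\Pi^*\in H\}$. The same holds off this event, because $0\in\Pi^*$. Now conclude as before.

*Isometries.* The stable allocation of [3, 4] commutes with all isometries, and ours can be made to do so. Replace the boxes by the shells $\{y:a<\|y\|<b\}$ with $a<b$ rational. By induction, each $Y_n$ then commutes with orthogonal maps. Lemma 4(i) is unaffected, and Lemma 4(ii) holds for every $\pi$ whose points have distinct norms. Almost surely $\Pi$ is such a configuration, by invariance and Fubini's theorem, since the sites equidistant from two points form a null set. Both proofs therefore go through, if we now send the null set of leftover sites to themselves.

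*Other groups.* Let $\Pi$ be an ergodic left-invariant simple point process of unit intensity on a nondiscrete locally compact second countable group. Take $\mathcal{L}$ to be left Haar measure and $T^{\pm y}\pi=y^{\pm1}\pi$. Let $(C_n)$ be a base of relatively compact open sets. The Palm version is again defined by (1), and every element has neighborhoods of arbitrarily small measure. Section 2 thus applies unchanged, so Theorem 1 holds. Unimodularity is not required.

*The lattice.* For an ergodic invariant random subset of $\mathbb{Z}^d$ of density $p\in(0,1)$, take $\mathcal{L}$ to be $p$ times counting measure and let the $C_n$ be the singletons. Then $V_Y$ is a multiple of $p$ whenever it is finite. If $1/p$ is an integer, $V_Y<1$ implies $V_Y+p\le1$, so Section 2 applies. The construction is then the greedy algorithm of [4]. Conversely, (2) forces $V_Y(\Pi^*)=1$ almost surely for any nonrandomized scheme $Y$, so $1/p$ must be an integer. This recovers [4], Theorem 3(ii).

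*The reverse direction.* Formula (1) also gives [4], Proposition 2: an extra head scheme $Z$ is never a function of $T^{-Z}\Pi$. Indeed, $Z\in\Pi$ almost surely, so $Z=\varphi(T^{-Z}\Pi)$ would imply

$$
1\le\mathbf{E}\sum_{y\in\Pi}\mathbf{1}[y=\varphi(T^{-y}\Pi)]=\mathbf{E}\,\mathcal{L}(\{\varphi(\Pi^*)\})=0.
$$

**Open problem.** Our argument gives no tail bound on $Y(\Pi)$, which depends on the order of the boxes. For a Poisson process, how light can the tail of $\|Y(\Pi)\|$ be made by choosing this order well?
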